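\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\L{\mathbb L}
\def\cB{\mathcal B}
\def\cE{\mathcal E}
\def\cN{\mathcal N}
\def\cP{\mathcal P}
\def\cQ{\mathcal Q}
\def\fF{\mathfrak F}
\def\fp{\mathfrak p}
\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}

\title{Square Classes of Polynomial Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the products $F(n)=f(1)\cdots f(n)$, where $f\in\Z[X]$ is irreducible of degree at least $2$. We show that among any $N$ consecutive terms at most $N^{o(1)}$ lie in a given square class; the previous bound was $N^{7/8+o(1)}$. We also show that the number of distinct fields $\Q(\sqrt{F(n)})$, $1\le n\le N$, is $N+O(N^{1-\eta})$ for some $\eta>0$. The bounds extend to higher powers. They rest on a sieve for integers which fall into short intervals modulo many members of a sparse set of primes.
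\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and formulation of the problem}

The \emph{polynomial products}
$$
F(n)=f(1)f(2)\cdots f(n)\qquad (f\in\Z[X],\ n=1,2,\ldots)
$$
go back to Chebyshev, who was interested in their large prime factors; see~\cite{Nag,Ten} for later work on this. Another line of research, modelled on the theorem of Erd\H os and Selfridge~\cite{ErSe}, asks when $F(n)$ is a perfect power; see~\cite{AMM,Cil,CLQS,KlMu,SpVa} and their bibliographies.

In this paper $f$ is irreducible over $\Q$ and has degree $d\ge2$. One expects $F(n)$ to be a square only finitely often. This holds for monic quadratic $f$, see~\cite{Cil,SpVa}, but to our knowledge it is not known for any such $f$ with $d\ge 3$. We therefore count solutions. Given integers $\ell\ge2$, $s\ne0$, $M\ge0$ and $N\ge1$, let $Q_\ell(s;M,N)$ be the number of integers $n$ with
$$
F(n)=sm^\ell\ \text{ for some } m\in\Q,\qquad M<n\le M+N.
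$$
Cilleruelo, Luca, Quir\'os and Shparlinski~\cite{CLQS} used the square sieve of Heath-Brown~\cite{HB1} to show that $Q_2(s;M,N)\ll N^{11/12}(\log N)^{1/3}$, uniformly in $s$ and $M$. Klurman and Munsch~\cite[Theorem~1.1]{KlMu} sharpened this to
\begin{equation}\label{eq:KM}
Q_2(s;M,N)\ll N^{7/8}(\log N)^{1/4},
\end{equation}
which appears to be the best bound known. Spiegelhalter and Vandehey~\cite{SpVa} proved that $Q_\ell(1;0,N)\ll N^{24/25}$ for prime $\ell$, with smaller positive exponents when $\ell$ is large.

The second problem of~\cite{CLQS} is to estimate the number $\fF(M,N)$ of distinct fields among
$$
\Q\bigl(\sqrt{F(n)}\bigr),\qquad M<n\le M+N.
$$
The pigeonhole principle gives
\begin{equation}\label{eq:Pigeon}
\frac{N}{\max_s Q_2(s;M,N)}\le \fF(M,N)\le N,
\end{equation}
so~\eqref{eq:KM} yields $\fF(M,N)\gg N^{1/8}(\log N)^{-1/4}$.\footnote{Corollary~1.2 in the arXiv version of~\cite{KlMu} is printed with the exponent $7/8$, whereas $1/8$ is what follows from~\eqref{eq:KM}. Our results improve on either.}

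Here we obtain the best possible exponent in both problems, together with an asymptotic formula for $\fF(0,N)$.

\subsection{Notation}

The polynomial $f$ and the integer $\ell\ge2$ are fixed. Constants implied by $O$ and $\ll$ may depend on them, as may the meaning of ``sufficiently large'', but nothing depends on $s$ or $M$. An \emph{$\ell$th power} is the $\ell$th power of a rational number.

We reserve $p$ and $q$ for primes. We write $v_p$ for the $p$-adic valuation, $\omega(r)$ for the number of distinct prime divisors of $r$, and $\rho(p)$ for the number of roots of $f$ modulo $p$. Thus $\rho(p)\le d$ for all but finitely many $p$.

A \emph{block} $(n,n+h]$ is the set of integers $n+1,\ldots,n+h$. The \emph{kernel} of $f(k)$ is
$$
\kappa(k)=\prod_{p:\ \ell\,\nmid\, v_p(f(k))}p .
$$
For $N\ge100$ we put
$$
\delta=\frac1{\log\log N},\qquad
\Lambda=\frac{\log N\,\log\log\log N}{\log\log N}.
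$$

\section{Main Results}

\subsection{Results for a fixed $s$}

Our first theorem replaces the exponent $7/8$ in~\eqref{eq:KM} by $o(1)$, with the same uniformity in $s$ and $M$.

\begin{theorem}\label{thm:Fixed}
There is a constant $C$, depending only on $f$ and $\ell$, such that for all integers $s\ne0$, $M\ge0$ and $N\ge100$ we have
$$
Q_\ell(s;M,N)\le \exp\left(C\,\frac{\log N\,\log\log\log N}{\log\log N}\right).
$$
\end{theorem}

The exponent $\ell$ may also be allowed to vary.

\begin{cor}\label{cor:Powers}
The number of $n\le N$ for which $F(n)$ is a perfect power is at most $\exp(O(\Lambda))=N^{o(1)}$.
\end{cor}

As in~\cite{CLQS,KlMu}, we start from the block between two consecutive solutions, over which the product of the values $f(k)$ is an $\ell$th power, and we control this block by resultants. Those papers apply the square sieve to very short blocks. We work with long ones instead. If the length is about $h$, then, apart from a few exceptional blocks, many large primes must divide two values of $f$ in the block. All these primes belong to one set of size $O(h)$, wherever the block is situated. Lemma~\ref{lem:Sieve} shows that only $N^{o(1)}$ disjoint blocks can draw so heavily on this set.

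\begin{remark}
Theorem~\ref{thm:Fixed} does not show that $F(n)$ is a square only finitely often, and that question remains open.
\end{remark}

\subsection{Results on the number of distinct fields}

Combining Theorem~\ref{thm:Fixed} with~\eqref{eq:Pigeon}, we obtain the following.

\begin{cor}\label{cor:Interval}
Uniformly for $M\ge0$, we have $\fF(M,N)=N^{1+o(1)}$ as $N\to\infty$.
\end{cor}

For $M=0$ we can show that almost every term is alone in its class. Let $E_\ell(N)$ be the number of positive integers $n\le N$ for which $F(n^*)/F(n)$ is an $\ell$th power for some positive integer $n^*\le N$ with $n^*\ne n$.

\begin{theorem}\label{thm:Distinct}
There is a constant $\eta>0$, depending only on $f$ and $\ell$, such that
$$
E_\ell(N)\ll N^{1-\eta}.
$$
\end{theorem}

Since $N-E_2(N)\le\fF(0,N)\le N$, this determines the number of fields asymptotically.

\begin{cor}\label{cor:Fields}
There is a constant $\eta>0$, depending only on $f$, such that
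$$
\fF(0,N)=N+O\bigl(N^{1-\eta}\bigr).
$$
\end{cor}

Theorem~\ref{thm:Distinct}, with $2N$ in place of $N$, also gives an analogue of the Erd\H os--Selfridge theorem for almost all starting points.

\begin{cor}
For all but $O(N^{1-\eta})$ positive integers $n\le N$, none of the products $f(n+1)\cdots f(n+h)$, $1\le h\le N$, is an $\ell$th power.
\end{cor}

\section{Preparations}

\subsection{Some general statements}

We use the classical estimate
\begin{equation}\label{eq:Mertens}
\sum_{p\le z}\frac{\rho(p)\log p}{p}=\log z+O(1),\qquad z\ge1,
\end{equation}
which follows from the prime ideal theorem; see~\cite{Nag}. Together with Chebyshev's bound, it shows that every block of length $h\ge1$ satisfies
\begin{equation}\label{eq:Mass}
\sum_{n<k\le n+h}\ \sum_{\substack{p\le h\\ p\mid f(k)}}\log p
\le\sum_{p\le h}\rho(p)\Bigl(\frac hp+1\Bigr)\log p=h\log h+O(h).
\end{equation}

For an integer $j\ge1$, let $R(j)$ be the resultant of $f(X)$ and $f(X+j)$. These polynomials are irreducible and not proportional, and $R(j)$ is a polynomial in $j$. Hence
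\begin{equation}\label{eq:ResSize}
1\le|R(j)|\le(2j)^{O(1)}.
\end{equation}
Moreover, for every integer $k$,
\begin{equation}\label{eq:ResDiv}
p\mid f(k)\ \text{ and }\ p\mid f(k+j)\quad\Longrightarrow\quad p\mid R(j).
\end{equation}

The next statement is contained in the result of Evertse and Silverman~\cite[Theorem~1]{EvSi}, with ground field $\Q$.

\begin{lemma}\label{lem:EvSi}
Suppose that $G\in\Z[X]$ has no multiple roots and splits in a number field $\L$. Suppose also that $\ell\ge3$ and $\deg G\ge2$, or that $\ell=2$ and $\deg G\ge3$. Let $t$ be the number of primes dividing the discriminant or the leading coefficient of $G$. Then $G(k)$ is a nonzero $\ell$th power for at most $c^{\,t+1}$ integers $k$, where $c$ depends only on $\ell$ and $\L$.
\end{lemma}

Finally, we recall the inequality of Hoeffding~\cite{Hoe}. If $Z_1,\ldots,Z_D$ are independent random variables with mean zero and $|Z_i|\le B$, then for $x>0$
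\begin{equation}\label{eq:Hoeff}
\Pr\bigl(|Z_1+\cdots+Z_D|\ge x\bigr)\le2\exp\left(-\frac{x^2}{2DB^2}\right).
\end{equation}

\subsection{Kernels of polynomial values}

We first show that small kernels are rare.

\begin{lemma}\label{lem:Small}
Let $N\ge100$ and $1\le S\le N^2$. Any block of length $N$ contains at most $S\exp(O(\delta\log N))$ integers $k$ with $\kappa(k)\le S$.
\end{lemma}

\begin{proof}
Write $f(k)=sm^\ell$ with $s,m\in\Z$, where $s$ is not divisible by the $\ell$th power of a prime. If $\kappa(k)=r$, there are at most $2\ell^{\omega(r)}$ choices for $s$. For $r\le N^2$ we have $\omega(r)\ll\delta\log N$. It therefore suffices to show that each $s$ arises from at most $\exp(O(\delta\log N))$ integers $k$ of the block. Unless $\ell=d=2$, this follows from Lemma~\ref{lem:EvSi} with $G=s^{\ell-1}f$.

Let $\ell=d=2$ and let $f=aX^2+bX+c$ have discriminant $\Delta$. With $x=2ak+b$ we get
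$$
x^2-4asm^2=\Delta .
$$
If $4as$ is negative or a square, then $|x|\le|\Delta|$. Otherwise $\beta=|x|+|m|\sqrt{4as}\ge1$ is an integer of norm $\Delta$ in a real quadratic field, so it generates one of $O(1)$ ideals. We have $\beta=2|x|+O(1)$, so the ratio of any two such numbers $\beta$ is $O(N)$. Every unit greater than $1$ in a real quadratic field is at least $(1+\sqrt5)/2$. Hence there are $O(\log N)$ possibilities for $\beta$, and thus for $k$.
\end{proof}

The next lemma averages kernels over a block, as in~\cite{ErSe}.

\begin{lemma}\label{lem:Short}
There is a constant $C_0>0$ with the following property. If $n,h\ge1$ and $F(n+h)/F(n)$ is an $\ell$th power, then $\kappa(k)\le(2h)^{C_0}$ for some $k\in(n,n+h]$.
\end{lemma}

\begin{proof}
A prime $p>h$ divides at most $\rho(p)\ll1$ values of $f$ on the block. If it divides the kernel of one of them, then it divides a second value, so $p\mid R(j)$ for some $1\le j<h$ by~\eqref{eq:ResDiv}. Now~\eqref{eq:Mass} and~\eqref{eq:ResSize} give
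$$
\sum_{n<k\le n+h}\log\kappa(k)\ll h\log(2h)+\sum_{1\le j<h}\log|R(j)|\ll h\log(2h).\qedhere
$$
\end{proof}

Given $N$, we call an integer $k$ \emph{good} if $\kappa(k)$ has a prime divisor greater than $N^{1/5}$.

\begin{lemma}\label{lem:Good}
Let $N$ be sufficiently large and let $h$ be an integer with $1\le h\le N^{1/6}$. For all but $O(N/h)$ positive integers $n\le N$, the block $(n,n+h]$ contains at least $h/2$ good integers.
\end{lemma}

\begin{proof}
Put $z=N^{1/5}$ and
$$
\lambda(k)=\sum_{\substack{p\le z\\ p\mid f(k)}}\log p,\qquad
u_p(n)=\#\{k\in(n,n+h]:\ p\mid f(k)\}-\frac{h\rho(p)}p .
$$
The function $u_p$ is $O(1)$ and has period $p$. Its mean is zero and its mean square is $O(h/p)$. For $p\ne q$, the sum of $u_pu_q$ over a period $pq$ vanishes by the Chinese remainder theorem. Consequently
$$
\sum_{n\le N}\Bigl(\sum_{p\le z}u_p(n)\log p\Bigr)^2
\ll Nh\sum_{p\le z}\frac{\log^2p}{p}+\Bigl(\sum_{p\le z}p\log p\Bigr)^2\ll Nh\log^2N .
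$$
By~\eqref{eq:Mertens},
$$
\sum_{n<k\le n+h}\lambda(k)=\tfrac15h\log N+O(h)+\sum_{p\le z}u_p(n)\log p .
$$
So this sum is at most $\frac14h\log N$ for all but $O(N/h)$ values of $n\le N$. When it is, at least $h/2$ integers of the block satisfy $\lambda(k)\le\frac12\log N$. Such an integer is good unless $\kappa(k)\le N^{1/2}$. By Lemma~\ref{lem:Small}, only $O(hN^{2/3})=O(N/h)$ of our blocks contain an integer $k$ with $\kappa(k)\le N^{1/2}$.
\end{proof}

\subsection{Sieving by short intervals}

Sets which lie in an interval or a progression modulo many primes have been studied by Green~\cite{Green}, by Green and Harper~\cite{GrHa}, and by Croot, Mao and Yip~\cite{CMY}. Their hypotheses constrain every element of the set at every prime under consideration. We need a version in which each element satisfies only a small part of the constraints, and this part may depend on the element.

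We put
$$
A=\lceil\delta^{-2}\rceil,\qquad K=(\log N)^{3/4}.
$$
Let $h\ge1$ be an integer, let $p>h$, and let $\nu$ be a residue class modulo $p$. We say that $n$ \emph{meets} the pair $(p,\nu)$ if
$$
n+e\equiv\nu\pmod p\qquad\text{for some } e\in\{1,\ldots,h\}.
$$
This $e$ is then unique, and we call it the \emph{offset} of $n$.

\begin{lemma}\label{lem:Sieve}
Let $N$ be sufficiently large and let $N^\delta\le h\le N$. Let $\cP$ be a set of at most $Ah$ pairs $(p,\nu)$ with $p>Kh$, in which each prime occurs at most $A$ times. Let $\cB$ be a set of integers such that
\begin{itemize}
\item $h\le|n-n'|\le N$ for all distinct $n,n'\in\cB$;
\item every $n\in\cB$ meets at least $h/A$ pairs from $\cP$.
\end{itemize}
Then $\#\cB\le\exp(O(\Lambda))$.
\end{lemma}

\begin{proof}
Put $D=\lceil10\delta\log N\rceil$ and $r=2D$. Since $A^{14r}=\exp(O(\Lambda))$, it suffices to derive a contradiction from $\#\cB=A^{14r}$. Note that $h/A\le\#\cP\le Ah$. For large $N$ we also have $h\ge A^{20}$ and $h^A>2N$.

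\emph{Step 1: one random pair.} Choose $(p,\nu)\in\cP$ uniformly at random. A given $n\in\cB$ meets it with probability at least $A^{-2}$.

Suppose that two distinct elements $n,n'\in\cB$ both meet it, with offsets differing by at most $A^{-20}h$. Then $p\mid n-n'+i$ for some integer $i$ with $|i|\le A^{-20}h$. There are at most $3A^{-20}h$ such integers $n-n'+i$. Each of them is nonzero and at most $2N$ in absolute value, so it has at most $A$ prime divisors greater than $h$. For given $n$ and $n'$, this event therefore has probability at most
$$
\frac{3A^{-20}h\cdot A\cdot A}{h/A}\le A^{-16}.
$$

\emph{Step 2: many separated vectors.} Now choose $r$ pairs $(p_j,\nu_j)\in\cP$ uniformly and independently. Let $\cB_1$ be the set of $n\in\cB$ which meet all of them, and for $n\in\cB_1$ let $\mathbf e(n)\in[1,h]^r$ be the vector of offsets. Call two distinct elements $n,n'\in\cB_1$ \emph{close} if
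$$
\|\mathbf e(n)-\mathbf e(n')\|_\infty\le A^{-20}h .
$$
By Step~1, the expected size of $\cB_1$ is at least $A^{14r}A^{-2r}=A^{12r}$. The expected number of unordered close pairs is at most $\frac12A^{28r}A^{-16r}=\frac12A^{12r}$.

We fix a choice for which $\#\cB_1$ exceeds the number of close pairs by at least $\frac12A^{12r}$, and delete one element of each close pair. This leaves a set $\cB_2$ with $\#\cB_2\ge\frac12A^{12r}$ and no close pairs.

\emph{Step 3: large dimension.} Let $t$ be the dimension of the affine span of the vectors $\mathbf e(n)$, $n\in\cB_2$. Within this span, the balls of radius $A^{-20}h/2$ about these vectors, in the maximum norm, are disjoint. They all lie in a ball of radius $h+A^{-20}h/2$. Comparing volumes gives
$$
\tfrac12A^{24D}\le\#\cB_2\le(2A^{20}+1)^t\le A^{21t},
$$
and so $t\ge D$. Hence there are $n_0,\ldots,n_D\in\cB_2$ for which the vectors
$$
\mathbf v_i=\mathbf e(n_i)-\mathbf e(n_0)\in[-h,h]^r,\qquad i=1,\ldots,D,
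$$
are linearly independent. By the definition of the offsets, the $j$th coordinate of $\mathbf v_i$ is congruent to $n_0-n_i$ modulo $p_j$.

\emph{Step 4: a linear relation.} Let $L=\lfloor(\log N)^{1/5}\rfloor$. Call a vector $\mathbf a=(a_1,\ldots,a_D)\in\{-L,\ldots,L\}^D$ \emph{balanced} if
$$
\|a_1\mathbf v_1+\cdots+a_D\mathbf v_D\|_\infty<Kh/2 .
$$
By~\eqref{eq:Hoeff} and the inequality $D\le\log N$, the proportion of vectors which are not balanced is at most
$$
2r\exp\left(-\frac{K^2}{8DL^2}\right)\le4\log N\cdot\exp\left(-\tfrac18(\log N)^{1/10}\right)\le\tfrac12 .
$$
Since $(2L+1)^D\ge(\log N)^{D/5}\ge N^2$, there are at least $N^2/2$ balanced vectors.

On the other hand, the integer $\sum_ia_i(n_i-n_0)$ takes at most $2DLN+1<N^2/2$ values. So it takes the same value at two distinct balanced vectors $\mathbf a$ and $\mathbf a'$. The $j$th coordinate of $\sum_i(a_i-a_i')\mathbf v_i$ is then divisible by $p_j$, and its absolute value is less than $Kh<p_j$. Thus all coordinates vanish, which contradicts the linear independence of the $\mathbf v_i$.
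\end{proof}

\subsection{Large primes common to two blocks}

The following lemma says that two short blocks which are far apart share only a bounded number of large primes. Its proof uses an auxiliary curve, in the tradition of Bombieri and Pila~\cite{BoPi}, Coppersmith~\cite{Cop} and Heath-Brown~\cite{HB2}.

\begin{lemma}\label{lem:Two}
There are positive integers $T$ and $C_1$, depending only on $f$, such that the following holds for all sufficiently large $N$. Let $Y\ge2$ satisfy $Y^{C_1}\le N^{1/5}$, and let $n,n'\le N$ be positive integers with $n>Y^{C_1}$. Suppose that
$$
p_t\mid f(n+i_t)\quad\text{and}\quad p_t\mid f(n'+j_t),\qquad t=1,\ldots,T,
$$
where the $p_t>N^{1/5}$ are distinct primes, $i_t,j_t\in[-Y,Y]$ are integers, and the $i_t$ are distinct. Then $|n-n'|\le2Y$.
\end{lemma}

\begin{proof}
Let $a$ be the leading coefficient of $f$, let $\L$ be its splitting field, and let $g=[\L:\Q]$. We put
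$$
w=10g,\qquad m=\tfrac12w(w+3)=5g(w+3),\qquad T=d^2(w^2+1),
$$
and note that $m\le w^2$. We take $C_1\ge2w(m+1)$, and enlarge it twice below by amounts that depend only on $f$.

For each $t$ choose a prime ideal $\fp_t$ of $\L$ above $p_t$. As $N$ is large, $p_t\nmid a$, so $n+i_t$ and $n'+j_t$ are congruent to roots of $f$ modulo $\fp_t$. After renumbering, we may assume that the same roots $\theta$ and $\theta'$ occur for all $t\le w^2+1$. With $\xi=\theta-n$ and $\xi'=\theta'-n'$ we then have
\begin{equation}\label{eq:Cong}
(i_t,j_t)\equiv(\xi,\xi')\pmod{\fp_t},\qquad t=1,\ldots,w^2+1.
\end{equation}

\emph{Step 1: the curve.} A polynomial in two variables of degree at most $w$ has $m+1$ coefficients. By Cramer's rule, there is a nonzero $G_0\in\Z[U,V]$ of degree at most $w$, with coefficients $O(Y^{wm})$, which vanishes at $(i_t,j_t)$ for $t\le m$.

By~\eqref{eq:Cong}, the algebraic integer $a^wG_0(\xi,\xi')$ lies in each of $\fp_1,\ldots,\fp_m$. Its norm is therefore divisible by $p_1\cdots p_m>N^{g(w+3)}$. Its conjugates are $O(Y^{wm}N^w)$, so its norm is $O(N^{g(w+1)})$. Hence $G_0(\xi,\xi')=0$.

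Let $G\in\Z[U,V]$ be an irreducible factor of $G_0$ with $G(\xi,\xi')=0$. By Gelfond's inequality~\cite[Lemma~1.6.11]{BoGu}, its coefficients are also $O(Y^{wm})$. For $t\le w^2+1$, the integer $G(i_t,j_t)$ is divisible by $p_t$, by~\eqref{eq:Cong}, and it is $O(Y^{w(m+1)})=O(N^{1/10})$. So it vanishes.

Thus $G$ has more than $w^2$ rational zeros, and their first coordinates are distinct. In particular, $G$ has positive degree in $V$. It is also absolutely irreducible: otherwise every rational zero would be a common zero of two conjugate factors, and B\'ezout's theorem would allow at most $w^2$ of them.

\emph{Step 2: the curve is a line.} Choose $\sigma\in\operatorname{Gal}(\L/\Q)$ with $\sigma\theta\ne\theta$, and put
$$
\alpha=\sigma\theta-\theta,\qquad \alpha'=\sigma\theta'-\theta',\qquad G^*(U,V)=G(U+\alpha,V+\alpha').
$$
Then $G^*(\xi,\xi')=\sigma\bigl(G(\xi,\xi')\bigr)=0$.

Suppose that $G^*$ is not proportional to $G$. Then their resultant with respect to $V$ is a nonzero polynomial in $\L[U]$, of degree $O(1)$, which vanishes at $\xi$. After multiplication by a fixed power of $a$, its coefficients are algebraic integers whose conjugates are all at most $Y^{O(1)}$ in absolute value. Taking the norm shows that its leading coefficient is at least $Y^{-O(1)}$ in absolute value. Hence $|\xi|\le Y^{O(1)}$, and so $n\le Y^{O(1)}$. This is impossible if $C_1$ is large enough.

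So $G^*$ is proportional to $G$, and comparing the terms of highest degree gives $G^*=G$. It follows that $G$ vanishes at $(\xi+k\alpha,\xi'+k\alpha')$ for all $k\in\Z$, and hence on a line. Being absolutely irreducible, $G$ has degree $1$.

\emph{Step 3: the slope.} The line $G=0$ has rational slope $\gamma$, and it contains both $(\xi,\xi')$ and $(i_1,j_1)$. Therefore
$$
\theta'=\gamma\theta+\mu,\qquad\text{where}\quad \mu=n'+j_1-\gamma(n+i_1)\in\Q .
$$
Since $\theta'$ is irrational, $\gamma\ne0$. The polynomial $f(\gamma X+\mu)$ has degree $d$ and vanishes at $\theta$, so it is proportional to $f$. Thus the map $x\mapsto\gamma x+\mu$ permutes the roots of $f$. It preserves the diameter of the set of roots, so $\gamma=\pm1$. It also fixes their mean $\tau$, so $\mu=(1-\gamma)\tau$.

If $\gamma=-1$, then $n+n'\le2Y+2|\tau|$, which is impossible if $C_1$ is large enough. So $\gamma=1$ and $\mu=0$, whence $|n-n'|=|j_1-i_1|\le2Y$.
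\end{proof}

\section{Proofs of main results}

\subsection{Proof of Theorem~\ref{thm:Fixed}}

\subsubsection{Preliminaries}

We prove a more general statement, in which a set of primes is ignored. This is the form needed for Theorem~\ref{thm:Distinct}.

\begin{prop}\label{prop:Spread}
Let $N$ be sufficiently large, let $H\ge N^\delta$ be an integer, and let $\cQ$ be a set of at most $H$ primes. Let $\cN$ be a set of positive integers such that any two distinct elements $n,n'\in\cN$ satisfy $H\le|n-n'|\le N$ and
$$
v_p(F(n))\equiv v_p(F(n'))\pmod\ell\qquad\text{for all } p>H \text{ with } p\notin\cQ .
$$
Then $\#\cN\le\exp(O(\Lambda))$.
\end{prop}

For $n\in\cN$ other than the largest element, let $n^+$ be the next element of $\cN$. There are $O(\log N)$ numbers $h=2^jH\le N$ with $j\ge0$. So it suffices to show, for each of them, that the set
$$
\cB_0=\{n\in\cN:\ h\le n^+-n<2h\}
$$
has at most $\exp(O(\Lambda))$ elements. The blocks $(n,n+h]$ with $n\in\cB_0$ are disjoint, and they all lie in one block of length $N$.

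Call $n\in\cB_0$ \emph{exceptional} if more than $\delta h/4$ integers $k\in(n,n+h]$ satisfy $\kappa(k)\le h^{1+\delta}$. By Lemma~\ref{lem:Small}, the number of exceptional $n$ is at most
\begin{equation}\label{eq:Except}
\frac{4h^{1+\delta}}{\delta h}\exp(O(\delta\log N))\le\exp(O(\delta\log N)).
\end{equation}
Let $\cB$ consist of the other elements of $\cB_0$.

\subsubsection{Large primes in a block}

Let $n\in\cB$. Let $b$ be the number of $k\in(n,n+h]$ for which $\kappa(k)$ exceeds $h^{1+\delta}$ but has no prime divisor greater than $h$. By~\eqref{eq:Mass},
$$
b(1+\delta)\log h\le h\log h+O(h).
$$
Since $\log h\ge\delta\log N$, we have $1/\log h=o(\delta)$. Hence $b\le(1-\delta/2)h$ for large $N$.

As $n$ is not exceptional, it follows that $\kappa(k)$ has a prime divisor greater than $h$ for at least $\delta h/4$ integers $k\in(n,n+h]$. Each such prime divides at most $d$ values of $f$ on the block, so we obtain at least $\delta h/(4d)$ distinct primes. The number of all primes up to $Kh$ is
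$$
O\left(\frac{Kh}{\log h}\right)=O\left(\frac{h}{\delta(\log N)^{1/4}}\right)=o(\delta h).
$$
Therefore, for every $n\in\cB$,
\begin{equation}\label{eq:Many}
\#\bigl\{p>Kh:\ p\mid\kappa(k)\text{ for some }k\in(n,n+h]\bigr\}\ge\frac{\delta h}{5d}\ge\frac hA .
\end{equation}

\subsubsection{Application of the sieve}

Let $\cP$ be the set of pairs $(p,\nu)$ such that $p>Kh$, $\nu$ is a root of $f$ modulo $p$, and
\begin{equation}\label{eq:Pool}
p\in\cQ\qquad\text{or}\qquad p\mid R(1)R(2)\cdots R(2h).
\end{equation}
By~\eqref{eq:ResSize}, the product in~\eqref{eq:Pool} is a nonzero integer of absolute value at most $\exp(O(h\log h))$. So it has $O(h)$ prime divisors greater than $h$. Also $\#\cQ\le H\le h$. Thus, for large $N$, we have $\#\cP\le Ah$, and each prime occurs in at most $d\le A$ pairs.

Now let $n\in\cB$, and let $p$ and $k$ be as in~\eqref{eq:Many}. If $p\notin\cQ$, then $\ell$ divides $v_p(F(n^+)/F(n))$ but does not divide $v_p(f(k))$. Hence $p\mid f(k')$ for some $k'\in(n,n^+]$ with $k'\ne k$. Since $|k-k'|<2h$, we see from~\eqref{eq:ResDiv} that $p$ satisfies~\eqref{eq:Pool}. In either case the pair $(p,k\bmod p)$ belongs to $\cP$, and $n$ meets it.

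So every $n\in\cB$ meets at least $h/A$ pairs from $\cP$, and Lemma~\ref{lem:Sieve} gives $\#\cB\le\exp(O(\Lambda))$. Together with~\eqref{eq:Except}, this proves Proposition~\ref{prop:Spread}.

\subsubsection{Concluding the proof}

We may assume that $N$ is large. Put $H=\lceil N^\delta\rceil$. List the integers counted by $Q_\ell(s;M,N)$ in increasing order and keep every $H$th one, starting with the first. The resulting set $\cN$ satisfies the conditions of Proposition~\ref{prop:Spread} with $\cQ=\emptyset$. Therefore
$$
Q_\ell(s;M,N)\le H\,\#\cN\le\exp(O(\Lambda)),
$$
which proves Theorem~\ref{thm:Fixed}.

\subsection{Proof of Corollary~\ref{cor:Powers}}

By a theorem of Nagell~\cite{Nag}, for all large $n$ the number $F(n)$ has a prime divisor $p>n$. This prime divides at most $d$ of the values $f(1),\ldots,f(n)$, and each of these is less than $n^{d+1}$ in absolute value. Hence $1\le v_p(F(n))\le d^2$. So for large $n$, the number $F(n)$ can be an $\ell$th power only if $\ell\le d^2$. It remains to apply Theorem~\ref{thm:Fixed} to each $\ell$ with $2\le\ell\le d^2$.

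\subsection{Proof of Theorem~\ref{thm:Distinct}}

\subsubsection{Preliminaries}

Let $C_0$, $C_1$ and $T$ be as in Lemmas~\ref{lem:Short} and~\ref{lem:Two}. We put
$$
h=\lfloor N^\varepsilon\rfloor,\qquad H=h^3,\qquad Y=2H,
$$
where $\varepsilon\in(0,1/6]$ is fixed and so small that, for all large $N$,
\begin{equation}\label{eq:Eps}
Y^{C_1}\le N^{1/5},\qquad Y(4Y)^{C_0}\le N^{1/3},\qquad \max_{1\le j\le h^2}|R(j)|\le N^{1/5}.
\end{equation}
For each $n$ counted by $E_\ell(N)$, we fix a positive integer $n^*\le N$ such that $n^*\ne n$ and $F(n^*)/F(n)$ is an $\ell$th power.

\subsubsection{Removing three small sets}

We discard $n$ in each of the following cases.

\begin{itemize}
\item[(i)] $n\le Y^{C_1}$. There are at most $N^{1/5}$ such $n$.

\item[(ii)] $|n-n^*|\le2Y$. By Lemma~\ref{lem:Short}, such an $n$ lies within $2Y$ of a positive integer $k\le N$ with $\kappa(k)\le(4Y)^{C_0}$. By Lemma~\ref{lem:Small} and~\eqref{eq:Eps}, there are at most $N^{1/3+o(1)}$ such $n$.

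\item[(iii)] The block $(n,n+h]$ contains fewer than $h/2$ good integers. By Lemma~\ref{lem:Good}, there are $O(N/h)$ such $n$.
\end{itemize}

Writing $\cE$ for the set of remaining integers $n$, we have
\begin{equation}\label{eq:Discard}
E_\ell(N)\le\#\cE+O(N/h).
\end{equation}

\subsubsection{Clustering of the integers $n^*$}

We divide $(0,N]$ into $O(N/h^2)$ blocks of length at most $h^2$, and fix one of them, $I$. Let $\cQ$ be the set of primes dividing $f(k)$ for some $k\in I$. Then $\#\cQ\ll h^2\log N$, so $\#\cQ\le H$ for large $N$.

For $n_1,n_2\in\cE\cap I$ and every prime $p$, we have
\begin{equation}\label{eq:Transfer}
v_p\left(\frac{F(n_2^*)}{F(n_1^*)}\right)\equiv v_p\left(\frac{F(n_2)}{F(n_1)}\right)\pmod\ell,
\end{equation}
and the right-hand side vanishes if $p\notin\cQ$.

Let $\cN$ be a maximal subset of $\{n^*:\ n\in\cE\cap I\}$ whose elements differ pairwise by at least $H$. By Proposition~\ref{prop:Spread}, we have $\#\cN\le N^{o(1)}$, uniformly in $I$. By maximality, every $n^*$ with $n\in\cE\cap I$ lies within $H$ of an element of $\cN$. So $\cE\cap I$ splits into $N^{o(1)}$ groups such that
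$$
|n_1^*-n_2^*|\le Y
$$
whenever $n_1$ and $n_2$ belong to the same group.

\subsubsection{The size of a group}

We claim that each group has at most $h$ elements. Otherwise it contains $n_1$ and $n_2$ with $n_1+h\le n_2$. Since $n_1$ was not discarded in~(iii), the block $(n_1,n_1+h]$ contains at least $h/2\ge T$ good integers $k$. For each of them choose a prime divisor $p_k>N^{1/5}$ of $\kappa(k)$.

By~\eqref{eq:ResDiv} and~\eqref{eq:Eps}, the prime $p_k$ divides no other value of $f$ on $I$. So the primes $p_k$ are distinct, and
$$
v_{p_k}\bigl(F(n_2)/F(n_1)\bigr)=v_{p_k}(f(k))\not\equiv0\pmod\ell .
$$
It follows from~\eqref{eq:Transfer} that $p_k\mid f(k')$ for some $k'$ between $n_1^*$ and $n_2^*$. In particular, $|k'-n_1^*|\le Y$.

Since $n_1$ was not discarded in~(i), Lemma~\ref{lem:Two} applies with $n=n_1$, $n'=n_1^*$ and the points $(k-n_1,\,k'-n_1^*)$. It gives $|n_1-n_1^*|\le2Y$. But then $n_1$ would have been discarded in~(ii). This contradiction proves the claim.

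\subsubsection{Concluding the proof}

Summing over all groups and all blocks $I$, we obtain
$$
\#\cE\ll\frac N{h^2}\cdot N^{o(1)}\cdot h=N^{1-\varepsilon+o(1)}.
$$
Together with~\eqref{eq:Discard}, this proves Theorem~\ref{thm:Distinct} with $\eta=\varepsilon/2$.

\end{document}
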